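\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Eigenvalues of matrix products by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kenyon and Ovenhouse gave a Laurent parameterization of the flat $\GL_n(\C)$-connections on a punctured surface whose monodromies around the punctures have given eigenvalues. We give a short proof of their theorem, for all genera and all eigenvalues, in which the matrices come from Gaussian elimination. It uses no networks, triangulations or surface graphs. For a pair of matrices and their product it reduces to one matrix identity, from which positivity can be read off.

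We also prove that the parameterization is birational, apart from some degenerate cases with $n=2$.
\end{abstract}

\section{Introduction}

The \emph{Deligne--Simpson problem} \cite{Kostov} asks which conjugacy classes of $\GL_n(\C)$ contain matrices with $M_1\cdots M_k=I$. For a surface of genus $g$ with $k$ punctures the corresponding equation is
\begin{equation}\label{rel}
[A_1,B_1]\cdots[A_g,B_g]\,M_1\cdots M_k=I,
\end{equation}
where $[A,B]=ABA^{-1}B^{-1}$. Its solutions are the representations of the fundamental group, $M_j$ being the monodromy around the $j$th puncture. The first interesting case is $(g,k)=(0,3)$. Writing $(M_1,M_2,M_3)=(B^{-1},BA^{-1},A)$, it concerns two matrices and their quotient.

Kenyon and Ovenhouse \cite{KO} considered the version in which only the eigenvalues are fixed. For $1\le j\le k$ let $\lambda_j=(\lambda_{j,1},\dots,\lambda_{j,n})$ be a list of nonzero complex numbers, with repetitions allowed, and suppose that $\prod_{j,i}\lambda_{j,i}=1$. Let $R$ be the variety of solutions of \eqref{rel} in which $M_j$ has eigenvalues $\lambda_j$, and let $\Omega=\Omega_{g,k,n}(\lambda)$ be the set of these solutions up to simultaneous conjugation. We assume $k\ge1$ and $d:=2g-2+k\ge1$, and put
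$$N=dn^2-kn+2.$$

The main result of \cite{KO} is a Laurent parameterization of $\Omega$ by $N$ variables, where $N$ is the dimension of $\Omega$, which is positive in the case of three punctures. We prove it in the following precise form. Call $\lambda$ \emph{exceptional} if $n=2$, $d=1$, and one can pick one eigenvalue at each puncture so that their product is $1$.

\begin{thm}\label{main}
\begin{enumerate}
\item[(a)] There is an explicit map $\Psi:(\C^*)^N\to R$ whose matrix entries are Laurent polynomials, with integer coefficients, in the $N$ parameters and the eigenvalues. If no $\lambda_j$ has a repeated entry, the induced map to $\Omega$ is injective.
\item[(b)] Let $(g,k)=(0,3)$, and let $\alpha,\beta,\gamma$ be the eigenvalues of $A,B,BA^{-1}$. Each entry of $A$ and $B$ is a sum of Laurent monomials, with coefficient $1$, in the parameters and the numbers $\alpha_i,\beta_i,(-1)^{n-1}\gamma_i$.
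\item[(c)] If $\lambda$ is not exceptional, then $R$ is irreducible and the map
$$\PGL_n\times(\C^*)^N\to R,\qquad (h,z)\mapsto h\Psi(z)h^{-1}$$
is birational. Thus $\Omega$ has dimension $N$, and a generic point of $\Omega$ is the class of $\Psi(z)$ for exactly one $z$.
\item[(d)] For every $\lambda$, the categorical quotient $R\git\GL_n$ has dimension $N$, and the image of $\Psi$ is dense in it.
\end{enumerate}
\end{thm}

The hypothesis in (c) cannot be dropped; see Section \ref{excscn}.

The proof in \cite{KO} obtains the matrices as sums over paths in honeycomb networks, and locates the eigenvalues using a path formula of Chekhov and Shapiro \cite{CS}. For a general surface it also needs a bipartite triangulation and two conjugate surfaces, and the dimension is found by counting parameters. Our proof rests on one observation. There is a triangular matrix, depending on a triangular array of numbers, whose diagonal entries are the products along the columns of the array and whose corner minors come from the products along its diagonals. Both can be prescribed by filling in one row and one column. Gaussian elimination then turns such matrices into solutions of \eqref{rel}.

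Our contribution is the proof, and its ingredients have a history. Like \cite{KO}, it descends from the coordinates of Fock and Goncharov \cite{FG}: Lemma \ref{product} is an algebraic substitute for cutting a polygon into a fan of triangles. The recursion \eqref{Udef} is a form of Neville elimination, familiar in total positivity \cite{GP,BFZ}. The idea of putting the generators in Bruhat form and merging their unipotent factors into a single word is taken from Mellit \cite{Mellit}. Building on that work, Su \cite{Su1} found a dense torus for generic semisimple monodromies, one of which is regular. Irreducibility of character varieties is proved in \cite{HLRV} for generic eigenvalues and by Shu \cite{Shu} in general; see also \cite{Su2} for the dimension. We do not use these results. For (c) we make a short point count, by the method of \cite{LS,HLRV,KNP}.

For some $(g,k)$, the paper \cite{KO} goes on to relate $\Omega$ to the dimer integrable systems of \cite{GK}. That is a separate result, which we do not treat.

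\subsection{Organization}
Section \ref{triscn} contains three lemmas on triangular matrices. Section \ref{threescn} treats $(g,k)=(0,3)$ and positivity, and Section \ref{genscn} treats an arbitrary surface. These sections prove (a) and (b) by linear algebra alone. Parts (c) and (d) are proved in Section \ref{dimscn}.

\section{Triangular matrices}\label{triscn}

Let $\LL$ be the group of lower triangular $n\times n$ matrices with ones on the diagonal. Diagonal and antidiagonal matrices are always assumed invertible. We identify a list of $n$ eigenvalues with the diagonal matrix having those entries.

\subsection{Corner minors}

Write $X[\,\cdot\,|\,\cdot\,]$ for the minor of $X$ with the indicated rows and columns. The \emph{corner minors} of $X$ are the upper right minors
$$\Delta_i(X)=X[1,\dots,i\,|\,n-i+1,\dots,n],\qquad \Delta_0(X)=1.$$
An antidiagonal matrix is determined by its corner minors. Let $w$ be the one with $w_{i,n+1-i}=(-1)^{i-1}$. Its corner minors all equal $1$, and $w^{-1}=(-1)^{n-1}w$.

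The first lemma is the usual description of the big Bruhat cell.

\begin{lemma}\label{gauss}
Let $p$ be antidiagonal. A matrix $X$ has the form $X=apb$ with $a,b\in\LL$ if and only if it has the same corner minors as $p$. In that case, for $i\ge j$,
$$a_{ij}=\frac{X[1,\dots,j-1,i\,|\,n-j+1,\dots,n]}{\Delta_j(p)},\qquad
b_{ij}=\frac{X[1,\dots,n+1-i\,|\,j,i+1,\dots,n]}{\Delta_{n+1-i}(p)}.$$
In particular $X$ determines $a$, $p$ and $b$.
\end{lemma}

\begin{proof}
Left multiplication by $\LL$ adds multiples of rows to later rows, so it preserves every minor on an initial set of rows. Right multiplication by $\LL$ adds multiples of columns to earlier columns, so it preserves every minor on a final set of columns. Both preserve the corner minors.

If the corner minors of $X$ are nonzero, use the upper right entry to clear the last column and first row, and repeat in the remaining block. We end at the antidiagonal matrix with the same corner minors as $X$.

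Finally, the first numerator can be evaluated on $ap$, where it is $a_{ij}\Delta_j(p)$. The second can be evaluated on $pb$, where it is $\Delta_{n+1-i}(p)\,b_{ij}$.
\end{proof}

\subsection{Arrays}

An \emph{array} is a collection $x=(x_{ij})_{1\le i\le j\le n}$ of nonzero numbers. Let $x'$ be the array of size $n-1$ left after deleting the first row, and let $J$ be the $n\times n$ matrix with ones on and above the diagonal and zeros below it. Starting from the empty matrix, define
\begin{equation}\label{Udef}
U(x)=\begin{pmatrix}1&0\\0&U(x')\end{pmatrix}J\,\diag(x_{11},\dots,x_{1n}).
\end{equation}

\begin{ex}
For $n=3$,
$$U(x)=\begin{pmatrix}x_{11}&x_{12}&x_{13}\\0&x_{12}x_{22}&x_{13}(x_{22}+x_{23})\\0&0&x_{13}x_{23}x_{33}\end{pmatrix}.$$
\end{ex}

\begin{lemma}\label{array}
The matrix $U=U(x)$ is upper triangular, has the same first row as $x$, and determines $x$. Each of its minors is a (possibly empty) sum of monomials in $x$ with coefficient $1$. Moreover
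$$U_{jj}=x_{1j}x_{2j}\cdots x_{jj},\qquad
\frac{\Delta_i(U)}{\Delta_{i-1}(U)}=x_{1,n-i+1}\,x_{2,n-i+2}\cdots x_{in}.$$
\end{lemma}

\begin{proof}
The first sentence and the formula for $U_{jj}$ follow from \eqref{Udef} by induction. In terms of matrix units, $J=(I+e_{12})(I+e_{23})\cdots(I+e_{n-1,n})$. Every minor of each factor is $0$ or $1$, so the claim about minors follows from the Cauchy--Binet formula.

To compute $\Delta_i(U)$, divide each column of the corner block by its top entry. Then replace each column after the first by its difference with the preceding one, which undoes $J$. The top row becomes $(1,0,\dots,0)$, and the block complementary to the $1$ is the corner block of $U(x')$ of size $i-1$. So $\Delta_i(U)=x_{1,n-i+1}\cdots x_{1n}\,\Delta_{i-1}(U(x'))$, and induction gives the last formula.
\end{proof}

\subsection{Products}

\begin{lemma}\label{product}
Let $p_1,\dots,p_m$ be antidiagonal, with $m\ge2$, and let $\delta=\diag(\delta_1,\dots,\delta_n)$ satisfy $\det\delta=\det(p_1\cdots p_m)$. There are matrices $y_0,\dots,y_m\in\LL$, depending on $m\binom n2-2(n-1)$ nonzero parameters, with the following properties.
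\begin{enumerate}
\item[(i)] The product $Y=y_0p_1y_1\cdots p_my_m$ is upper triangular with diagonal $\delta$.
\item[(ii)] The entries of $Y$ and of each $y_s$ are sums of Laurent monomials, with coefficient $1$, in the parameters, the $\delta_j$ and the $\Delta_i(p_s)$.
\item[(iii)] The last row of $y_m$ is $(1,\dots,1)$.
\item[(iv)] The $y_s$ and $p_s$ determine the parameters.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $m$ arrays $x^{(1)},\dots,x^{(m)}$. The parameters are their entries, except for the last column of each array and the first rows of $x^{(1)}$ and $x^{(m)}$. Fill in the missing entries in three steps.
\begin{enumerate}
\item For $j<n$, set $x^{(m)}_{1j}=\Delta_1(p_m)$.
\item For $j<n$, choose $x^{(1)}_{1j}$ so that the entries in the $j$th columns of all $m$ arrays have product $\delta_j$.
\item For all $s$ and $i$, choose $x^{(s)}_{in}$ so that the entries of $x^{(s)}$ on the diagonal ending there have product $\Delta_i(p_s)/\Delta_{i-1}(p_s)$.
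\end{enumerate}
Each new entry is a Laurent monomial, with coefficient $1$, in quantities already known.

By step 3 and Lemma \ref{array}, the matrix $U_s=U(x^{(s)})$ has the same corner minors as $p_s$. By Lemma \ref{gauss}, $U_s=a_sp_sb_s$ with $a_s,b_s\in\LL$. Put
$$y_0=a_1,\qquad y_s=b_sa_{s+1}\quad(0<s<m),\qquad y_m=b_m.$$
Then $Y=U_1\cdots U_m$. Its first $n-1$ diagonal entries are correct by step 2, and the last is correct because $\det Y=\det\delta$. This proves (i).

Property (ii) follows from Lemma \ref{array} and the formulas in Lemma \ref{gauss}. The first row of $U_m$ is constant, so the formula for $b_{nj}$ gives (iii).

For (iv), note that $a_sp_s=U_sb_s^{-1}$, and that a factorization into an invertible upper triangular matrix and an element of $\LL$ is unique. So $a_s$ determines $U_s$ and $b_s$, and hence $a_{s+1}=b_s^{-1}y_s$. Starting from $a_1=y_0$ we recover every $U_s$, and so every array.
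\end{proof}

\section{Three punctures}\label{threescn}

\subsection{The matrices $A$ and $B$}

Let $\alpha,\beta,\gamma$ be diagonal, with $\det\beta=\det\alpha\det\gamma$. Apply Lemma \ref{product} with
$$m=2,\qquad p_1=w,\qquad p_2=\gamma w^{-1},\qquad \delta=\beta\alpha^{-1}.$$
There are $(n-1)(n-2)=N$ parameters. Define
$$A=y_0y_2\,\alpha,\qquad B=Y\alpha=y_0\,w\,y_1\,\gamma w^{-1}\,y_2\,\alpha.$$

\begin{thm}\label{three}
The matrices $A$, $B$ and $BA^{-1}$ have eigenvalues $\alpha$, $\beta$ and $\gamma$.
\end{thm}

\begin{proof}
The matrix $A$ is lower triangular with diagonal $\alpha$, the matrix $B$ is upper triangular with diagonal $\beta$, and $BA^{-1}=(y_0w)(y_1\gamma)(y_0w)^{-1}$.
\end{proof}

\begin{ex}
For $n=2$ there are no parameters, and
$$A=\begin{pmatrix}\alpha_1&0\\ \alpha_1-\alpha_1^2\gamma_1/\beta_1&\alpha_2\end{pmatrix},\qquad
B=\begin{pmatrix}\beta_1&\alpha_2\beta_1/\alpha_1-\alpha_2\gamma_2\\0&\beta_2\end{pmatrix}.$$
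\end{ex}

\begin{ex}
For $n=3$ the parameters are $u=x^{(1)}_{22}$ and $v=x^{(2)}_{22}$. When all eigenvalues are $1$ we get
$$A=\begin{pmatrix}1&0&0\\(1+u)(1+v)&1&0\\(1+\frac1u)(1+v)&1+\frac1u&1\end{pmatrix},\quad
B=\begin{pmatrix}1&1+\frac1u&(1+\frac1u)(1+\frac1v)\\0&1&(1+u)(1+\frac1v)\\0&0&1\end{pmatrix}.$$
\end{ex}

\subsection{Positivity}

Here $\Delta_i(p_1)=1$, $\Delta_i(p_2)=\prod_{j\le i}(-1)^{n-1}\gamma_j$ and $\delta_j=\beta_j/\alpha_j$. So Theorem \ref{main}(b) follows from Lemma \ref{product}(ii).

In particular, let $\alpha$ and $\beta$ be positive, and let $\gamma$ be positive if $n$ is odd and negative if $n$ is even. Then $\Psi$ restricts to a positive Laurent map from $(\R_+)^N$ onto a subset $\Omega^+\subset\Omega$. This is the positivity statement of \cite{KO}.

\section{General $(g,k)$}\label{genscn}

\subsection{A single word}

Choose arbitrary antidiagonal matrices $P_1,Q_1,\dots,P_g,Q_g$; their $2gn$ nonzero entries are parameters. List the four matrices $P_i,Q_i,P_i^{-1},Q_i^{-1}$ for each $i\le g$, and then the two matrices $w,\lambda_jw^{-1}$ for each $j<k$. This gives $2d+2$ antidiagonal matrices, which we call $p_{-1},p_0,p_1,\dots,p_m$ with $m=2d$.

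Apply Lemma \ref{product} to $p_1,\dots,p_m$ and $\delta=(\lambda_kp_{-1}p_0)^{-1}$. Its determinant hypothesis is exactly $\prod\lambda_{j,i}=1$. The total number of parameters is
$$2gn+2d\tbinom n2-2(n-1)=N.$$
The matrix $p_0Y\lambda_kp_{-1}$ is lower triangular, with diagonal $p_0\delta\lambda_kp_{-1}=I$. Let $y_{-1}\in\LL$ be its inverse. Then
\begin{equation}\label{word}
(p_{-1}y_{-1})(p_0y_0)(p_1y_1)\cdots(p_my_m)\,\lambda_k=I.
\end{equation}

\subsection{The generators}

The product in \eqref{word} breaks into $g+k-1$ blocks. We read them from left to right, carrying along a matrix $c\in\LL$ which is initially $I$.

At a block $W=P_i\,y\,Q_i\,y'\,P_i^{-1}\,y''\,Q_i^{-1}\,y'''$, set
$$A_i=c\,P_i\,(cy''y')^{-1},\qquad B_i=(cy''y'y)\,Q_i\,(cy'')^{-1},\qquad c_{\rm new}=cy''y'yy'''.$$
At a block $W=w\,y\,\lambda_jw^{-1}\,y'$, set
$$M_j=(cw)(y\lambda_j)(cw)^{-1},\qquad c_{\rm new}=cy'.$$
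After the last block, set $M_k=c\lambda_k$.

Multiplying out gives $[A_i,B_i]=cWc_{\rm new}^{-1}$ in the first case and $M_j=cWc_{\rm new}^{-1}$ in the second. So the left side of \eqref{rel} telescopes to the left side of \eqref{word}. Each $M_j$ is conjugate to a triangular matrix with diagonal $\lambda_j$. We have therefore constructed a point $\Psi(z)\in R$, where $z$ is the list of parameters. Its entries are Laurent polynomials with integer coefficients, by Lemma \ref{product}(ii), since only elements of $\LL$ and antidiagonal matrices with monomial entries have been inverted.

For $(g,k)=(0,3)$ and $(\lambda_1,\lambda_2,\lambda_3)=(w^{-1}\beta^{-1}w,\gamma,\alpha)$, this is the triple $(B^{-1},BA^{-1},A)$ of Section \ref{threescn}.

\subsection{Recovering the parameters}\label{recscn}

Let $F$ be the complete flag fixed by the lower triangular matrices. The stabilizer of $wF$ consists of the upper triangular matrices, so a flag $\ell wF$ with $\ell\in\LL$ determines $\ell$.

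A \emph{framing} of a point of $R$ is a choice of flags $F_j=h_jF$ such that $h_j^{-1}M_jh_j\in\LL\lambda_j$ for all $j$. Choosing $F_j$ amounts to choosing an invariant complete flag in each generalized eigenspace of $M_j$. So there is exactly one framing if all eigenspaces of all the $M_j$ are lines, and there are infinitely many otherwise.

Let $V$ be the variety of framed points. The point $\Psi(z)$ comes with the framing $F_k=F$ and $F_j=cwF$ for $j<k$, where $c$ is the matrix used to define $M_j$. Call the framed point $\widetilde\Psi(z)$.

\begin{lemma}\label{inj}
The map $\PGL_n\times(\C^*)^N\to V$, $(h,z)\mapsto h\cdot\widetilde\Psi(z)$, is injective.
\end{lemma}

\begin{proof}
Suppose $h\cdot\widetilde\Psi(z)=\widetilde\Psi(z')$. Both $\widetilde\Psi(z)$ and $\widetilde\Psi(z')$ have $F_k=F$. Since $c$ starts at $I$, both have $A_1F=wF$ if $g>0$, and $F_1=wF$ if $g=0$. So $h$ fixes $F$ and $wF$, and is diagonal.

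The last block shows that $M_k=\ell y_m\lambda_k$, where $\ell\in\LL$ is determined by $\ell wF=F_{k-1}$ if $k>1$, and by $\ell wF=B_gF$ if $k=1$. The diagonal matrix $h$ acts on $M_k$ and $\ell$ by conjugation, so $y_m(z')=hy_m(z)h^{-1}$. By Lemma \ref{product}(iii), $h$ is scalar.

It remains to recover $z$ from $\widetilde\Psi(z)$. In a block of the first kind, Lemma \ref{gauss} applied to $A_i$ and $B_i$ gives $P_i,Q_i,c,y,y',y''$. In a block of the second kind, $F_j$ gives $c$, and then $M_j$ gives $y$. The matrix $M_k$ gives the final $c$. With all values of $c$ known, the formulas for $c_{\rm new}$ give the last letter of each block. Now apply Lemma \ref{product}(iv).
\end{proof}

If no $\lambda_j$ has a repeated entry then framings are unique, and Lemma \ref{inj} completes the proof of Theorem \ref{main}(a).

\section{Dimension and density}\label{dimscn}

Put $D=N+n^2-1$, the dimension of $\PGL_n\times(\C^*)^N$.

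\subsection{Counting points}

We use three classical facts.

\emph{Frobenius' formula} (see \cite{HLRV}). Let $f_1,\dots,f_k$ be class functions on a finite group $G$. The sum of $\prod_jf_j(M_j)$ over the solutions of \eqref{rel} in $G$ is
$$|G|^{2g-1}\sum_\chi\chi(1)^{-d}\prod_{j=1}^k\sum_{M\in G}f_j(M)\chi(M),$$
where $\chi$ runs over the irreducible characters.

\emph{Principal series} \cite{Green}. Let $\theta=(\theta_1,\dots,\theta_n)$ be a character of the diagonal subgroup $T$ of $\GL_n(\F_q)$, and let $\Pi_\theta$ be the representation induced from $\theta$ on $T\LL$. Suppose the $\theta_i$ take $r$ distinct values, with multiplicities $n_1,\dots,n_r$. Then each irreducible constituent of $\Pi_\theta$ is induced from a parabolic subgroup with these block sizes. Its dimension is therefore at least $q^e$, where $e=\sum_{a<b}n_an_b$.

\emph{The Lang--Weil estimate} \cite{LW}, in its usual form for reduction from characteristic zero. Let $X$ be a variety defined over a finitely generated ring $\OO\subset\C$. If $|X(\F_q)|=q^D(1+O(1/q))$ uniformly over the homomorphisms $\OO\to\F_q$, then $X(\C)$ has dimension $D$ and exactly one component of that dimension.

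\begin{prop}\label{irr}
If $\lambda$ is not exceptional, then $V$ is irreducible of dimension $D$.
\end{prop}

\begin{proof}
Without the relation \eqref{rel}, the framed tuples form an irreducible variety of dimension $2gn^2+k(n^2-n)$. On it the left side of \eqref{rel} takes values in $\SL_n$. So every component of $V$ has dimension at least $2gn^2+k(n^2-n)-(n^2-1)=D$, and it suffices to verify the hypothesis of the Lang--Weil estimate.

Let $\OO$ be generated by the $\lambda_{j,i}^{\pm1}$. If $n=2$ and $d=1$, also invert $\mu-1$ for each product $\mu$ of one eigenvalue from each puncture. Fix $\OO\to\F_q$, and take $G=\GL_n$, $T$ and $\LL$ over $\F_q$. Let $f_j(M)$ count the flags $hF$ with $h^{-1}Mh\in\LL\lambda_j$. If $E$ is an irreducible representation with character $\chi$, and $E^\LL$ is its space of $\LL$-invariants, then
$$\sum_Mf_j(M)\chi(M)=[G:T\LL]\sum_{y\in\LL}\chi(y\lambda_j)=[G:T]\,\tr(\lambda_j|E^\LL).$$
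Frobenius' formula gives
$$|V(\F_q)|=|G|^{2g-1}[G:T]^k\,S,\qquad S=\sum_E\frac{\prod_j\tr(\lambda_j|E^\LL)}{(\dim E)^d}.$$
The factor in front of $S$ is $q^{D-1}(1+O(1/q))$. The $q-1$ characters that factor through the determinant each contribute $1$ to $S$. We must show that the remaining terms add up to $O(1)$.

If $E^\LL\ne0$, then $E$ occurs in some $\Pi_\theta$ by Frobenius reciprocity. The Bruhat decomposition gives $\dim\Pi_\theta^\LL=n!$. So each $\theta$ accounts for at most $n!$ terms of $S$, and their numerators are bounded. There are $O(q^r)$ characters $\theta$ with $r$ distinct components, so it is enough to have $(\dim E)^d\ge(q-1)^r$.

Suppose $r=1$. Since $E$ is nontrivial on $\SL_n(\F_q)$, which is generated by conjugates of the subgroup $\{I+te_{21}\}$, some nontrivial character of this subgroup occurs in $E$. Conjugating by $T$ shows that all $q-1$ of them occur, so $\dim E\ge q-1$.

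Suppose $r\ge2$. Then $(\dim E)^d\ge q^{de}$. If $r\ge3$ then $e\ge\binom r2\ge r$, and if $r=2$ then $e\ge n-1$. So $de\ge r$ unless $n=r=2$ and $d=1$.

In that last case we sum the terms exactly. The representations are the $\Pi_\theta$ with $\theta_1\ne\theta_2$. They are irreducible of dimension $q+1$, and each arises from two $\theta$. We have
$$\tr(\lambda_j|\Pi_\theta^\LL)=\theta_1(\lambda_{j,1})\theta_2(\lambda_{j,2})+\theta_1(\lambda_{j,2})\theta_2(\lambda_{j,1}).$$
The product over $j$ is $\sum_\mu(\theta_1/\theta_2)(\mu)$, taken over the $2^k$ products $\mu$. No $\mu$ equals $1$, so by orthogonality these terms contribute $-2^{k-1}(q-1)/(q+1)=O(1)$.
\end{proof}

\subsection{Birationality}

Let $\lambda$ be non-exceptional. The map in Lemma \ref{inj} is an injective morphism between irreducible complex varieties of the same dimension, so it is birational.

The map $V\to R$ which forgets the framing is onto, so $R$ is irreducible. Solving \eqref{rel} for $M_k$ exhibits $R$ as a subvariety of $\GL_n^{d+1}$ defined by $kn-1$ equations, the determinant of $M_k$ being automatically correct. Hence $\dim R\ge(d+1)n^2-kn+1=D$. So a generic point of $R$ has finitely many framings, and therefore exactly one, by Section \ref{recscn}. Thus $V\to R$ is birational too, which proves Theorem \ref{main}(c).

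It follows that the image of $\Psi$ is dense in $R\git\GL_n$, which therefore has dimension at most $N$. The same $kn-1$ equations define this quotient inside $\GL_n^{d+1}\git\GL_n$, an irreducible variety of dimension $dn^2+1$. So its dimension is also at least $N$. This proves (d) when $\lambda$ is not exceptional.

\subsection{The exceptional cases}\label{excscn}

We use two standard facts about pairs $A,B\in\GL_2(\C)$; see \cite{Goldman}. The image of the pair in the categorical quotient is determined by $\tr A$, $\tr B$, $\tr BA^{-1}$, $\det A$ and $\det B$. The pair has a common eigenvector if and only if $\tr[A,B]=2$.

For $(g,k)=(0,3)$ the quotient is thus a point, and $N=0$, so (d) holds. Part (c) can fail. If all eigenvalues are $1$, the pairs $(I+ue_{12},\,I+ve_{12})$ give a different point of $\Omega$ for each ratio $[u:v]$.

For $(g,k)=(1,1)$ the exceptional eigenvalues are $\lambda_1=(1,1)$. Every pair is then reducible, so the quotient is the space of pairs of diagonal matrices up to a simultaneous swap. It has dimension $4=N$. Write $P_1=a\left(\begin{smallmatrix}0&1\\u&0\end{smallmatrix}\right)$ and $Q_1=b\left(\begin{smallmatrix}0&1\\v&0\end{smallmatrix}\right)$. The lower left entries of $y_{-1},y_0,y_1,y_2$ are then $v-u,\,-1,\,u-v,\,1$, and
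$$A_1=aX,\qquad B_1=b(X-I),\qquad X=\begin{pmatrix}1-u+v&1\\u&0\end{pmatrix}.$$
A generic diagonal pair satisfies $A_1/a-B_1/b=I$ for some nonzero $a$ and $b$, and $X$ realizes a generic trace and determinant. So the image of $\Psi$ is dense. This completes the proof of Theorem \ref{main}.

\end{document}
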